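\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bd}{\partial}
\newcommand{\rmv}{\smallsetminus}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\AC}{\mathcal{AC}}

\begin{document}

\title[Surfaces of every topological index]{Surfaces of Every Topological Index in Covers of One Hyperbolic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If two $2$-handles are attached to a thickened surface along curves that are far apart in the arc and curve complex, the resulting manifold has no small essential surfaces. We prove this in one special case and use it to give a short proof of a theorem of Campisi and Rathbun: some closed hyperbolic $3$-manifold has a Heegaard surface that lifts, for every $n$, to a surface of topological index $n$ in an $n$-fold cover.
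\end{abstract}

\maketitle

\section{Introduction}

The compressing disks of a surface in a $3$-manifold form a simplicial complex, and both the geometry and the topology of that complex say something about the surface. A large distance between the disks on the two sides restricts which other surfaces the manifold can contain. When the distance is small, one can ask instead for the first non-vanishing homotopy group of the complex. This gives Bachman's \emph{topological index} \cite{Bac}, which is modeled on the Morse index of a minimal surface. Incompressible surfaces have index $0$, and strongly irreducible surfaces have index $1$.

Bachman and Johnson \cite{BJ} proved that every index occurs. They glued $n$ copies of a two-bridge link exterior in a cycle, so their manifolds contain essential tori. Campisi and Rathbun \cite{CR} obtained hyperbolic examples by using the exterior of a graph, whose boundary components have genus two. We give a simpler proof of their main theorem.

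\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
There is a closed hyperbolic $3$-manifold $M^1$ with a genus three Heegaard surface $S$ such that, for every $n\geq 1$, the preimage of $S$ in some $n$-fold cyclic cover $M^n$ of $M^1$ is a Heegaard surface of topological index exactly $n$. In particular, $S$ has index $1$ and every $M^n$ is hyperbolic.
\end{restatable}

The proof in \cite{CR} starts from a high distance link, adds two edges, and compares three notions of distance. It then bounds one of them by doubling the graph exterior and carrying out Hartshorn's argument \cite{Har} symmetrically. We need no links, graphs or doubling, and only one distance. Our building block is a thickened surface with two $2$-handles, and the following statement is all that we need to know about the essential surfaces in it.

\begin{restatable}{theorem}{BlockTheorem}\label{thm:block}
Let $X$ be a surface of genus two with two boundary circles, and let $\delta_-$ and $\delta_+$ be circles, each cutting $X$ into two twice-holed tori. Form $N$ from $X\times[0,1]$ by attaching $2$-handles along $\delta_-\times\{0\}$ and $\delta_+\times\{1\}$. Suppose that $\delta_-$ and $\delta_+$ are at distance at least $33$ in the arc and curve complex of $X$. Then $N$ is irreducible, and every connected incompressible surface $Q\subset N$ with $-4\leq\chi(Q)\leq 1$ is boundary parallel.
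\end{restatable}

The block is chosen to make an Euler characteristic count exact. The lifted surface has Euler characteristic $-4n$. Once it is in good position, each of the $n$ blocks must take at least $4$ from this total, so each takes exactly $4$, and a piece of that size must be compressible. This is why one block serves for all $n$. In the arXiv version of \cite{CR} the link is required to have distance at least $32n+7$, so the base manifold constructed there depends on $n$.

The general plan is that of Bachman and Johnson \cite{BJ}: a cycle of blocks, a retraction onto a sphere for the upper bound, and a count of Euler characteristics after Bachman's intersection theorem for the lower bound. The idea of using genus two boundary components together with a distance bound is due to Campisi and Rathbun. Theorem \ref{thm:block} takes the place of their bound on graph distance, which we neither use nor reprove, and its proof is a sweep-out argument in the tradition of \cite{Har} and \cite{BS}. The new ingredients are the choice of block and Lemma \ref{lem:four}, which makes the count exact. Beyond textbook facts, we quote the infinite diameter of the curve complex, a lemma of Waldhausen, Bachman's intersection theorem, and Thurston's hyperbolization theorem. The last two are also used in \cite{CR}.

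Section \ref{sec:defs} fixes terminology and proves Theorem \ref{thm:block}. Section \ref{sec:main} proves Theorem \ref{thm:main}.

\section{Definitions}\label{sec:defs}

All manifolds are compact and orientable. A surface in a $3$-manifold is properly embedded unless it is said to lie in the boundary. A circle in a surface is \emph{trivial} if it bounds a disk, and \emph{peripheral} if it is parallel to a boundary component. A properly embedded arc is \emph{trivial} if it cuts off a disk.

A \emph{compressing disk} for a surface $Q$ is a disk $D$ such that $D\cap Q=\bd D$ is non-trivial in $Q$; this circle may be peripheral. We write $Q/D$ for the compressed surface. If there is no such disk, $Q$ is \emph{incompressible}. Each of its components is then incompressible, and hence $\pi_1$-injective.

\begin{definition}
The vertices of the \emph{arc and curve complex} $\AC(X)$ are the isotopy classes of non-trivial arcs and of non-trivial, non-peripheral circles in $X$. Vertices with disjoint representatives span a simplex. We write $d$ for the distance in the $1$-skeleton, and we call an arc or circle a \emph{vertex} if it represents one.
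\end{definition}

\begin{lemma}\label{lem:far}
Let $X$ be as in Theorem \ref{thm:block}. Under the homeomorphisms of $X$ that are the identity near $\bd X$, every vertex of $\AC(X)$ has an unbounded orbit.
\end{lemma}

\begin{proof}
The complex $\AC(X)$ is connected and has infinite diameter, by \cite[Theorem 1.1]{MM1} and \cite[Lemma 2.2]{MM2}, and there are finitely many orbits of vertices.
\end{proof}

\begin{lemma}[{Waldhausen \cite[Lemma 5.3]{Wal}}]\label{lem:wald}
Let $Y$ be an irreducible $3$-manifold and $Z\subset\bd Y$ an incompressible subsurface. Let $Q\subset Y$ be a connected incompressible surface, not a sphere, with $\bd Q\subset Z$. If $Q$ is homotopic rel $\bd Q$ into $Z$, then $Q$ is parallel to a subsurface of $Z$.
\end{lemma}

The next lemma is a standard fact about compression bodies with one $1$-handle; compare \cite[Lemma 2.8]{BBL}. We include the proof because we also need it for arcs.

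\begin{lemma}\label{lem:onedisk}
Let $Y$ be an irreducible $3$-manifold, $P\subset\bd Y$ a subsurface, and $D\subset Y$ a compressing disk for $P$. Suppose that $P/D$ is incompressible in $Y$ cut along $D$. If $E\subset Y$ is a properly embedded disk and $\alpha=\bd E\cap P$ is a single arc or circle, then $\alpha$ can be isotoped in $P$ to miss $\bd D$.
\end{lemma}

\begin{proof}
Isotope $E$ so that $\alpha$ and $\bd D$ form no bigon in $P$ and $E\cap D$ contains no circle. Suppose $E\cap D\neq\emptyset$. At least two subdisks of $E$ are outermost, so one of them, $E'$, meets $\bd Y$ in a subarc $a$ of $\alpha$. Let $D_1$ and $D_2$ be the two copies of $D$ in $P/D$, with the ends of $a$ on $D_1$. By hypothesis $\bd E'$ bounds a disk in $P/D$. Hence $a$ and an arc of $\bd D_1$ bound a disk $Z\subset P/D$ whose interior misses $D_1$. Since $Z$ is not a bigon in $P$, it contains $D_2$.

An arc of $\alpha$ leaving $D_2$ cannot cross $a$. Nor can it return directly to $D_2$, since it would form a bigon in the annulus $Z\rmv D_2$. So each such arc ends on $D_1$. Counting also the ends of $a$, we find that $\alpha$ has more points on $\bd D_1$ than on $\bd D_2$, which is absurd.
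\end{proof}

Let $N$ be as in Theorem \ref{thm:block}. Its boundary consists of two surfaces of genus two. For $0<t<1$, the \emph{level} $X_t=X\times\{t\}$ cuts $N$ into a lower part $N_t^-$ and an upper part $N_t^+$. We identify each level with $X$ by projection. Let $\Delta_t^\pm\subset N_t^\pm$ be the core of the $2$-handle, extended vertically so that its boundary is $\delta_\pm\subset X_t$.

\begin{cor}\label{cor:wave}
Let $E\subset N_t^\pm$ be a properly embedded disk such that $\alpha=\bd E\cap X_t$ is a single non-trivial arc or circle. Then $\alpha$ is a vertex and $d(\alpha,\delta_\pm)\leq 1$.
\end{cor}

\begin{proof}
Cutting $N_t^\pm$ along $\Delta_t^\pm$ gives the product of $X_t/\Delta_t^\pm$ with an interval, so Lemma \ref{lem:onedisk} applies. Since $X_t/\Delta_t^\pm$ is a pair of once-holed tori, a peripheral circle of $X_t$ is not null-homotopic in $N_t^\pm$. Thus $\alpha$ is not peripheral.
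\end{proof}

We turn to the proof of the second theorem of the introduction.

\BlockTheorem*

\begin{proof}
Call a connected surface in $N$ \emph{bad} if it is a sphere that bounds no ball, or if it is incompressible, is not boundary parallel, and has $-4\leq\chi\leq1$. Suppose that bad surfaces exist, and let $\QQ$ be the set of those with the largest Euler characteristic. Then $N$ is irreducible unless $\QQ$ consists of spheres, and $\bd N$ is incompressible unless $\QQ$ consists of spheres or of disks.

\begin{claim}\label{cl:surgery}
Let $Q\in\QQ$, and let $E$ be a disk with interior disjoint from $Q\cup\bd N$. Suppose that $\bd E$ lies in $Q$, or consists of one arc in $Q$ and one arc in $\bd N$. Then surgery of $Q$ along $E$ yields a surface with a component in $\QQ$.
\end{claim}

\begin{proof}
If $Q$ is a sphere, the surgery yields two spheres, which cannot both bound balls. So we may assume that $N$ is irreducible. If $\bd E\subset Q$, then $\bd E$ is trivial in $Q$, and one resulting component is isotopic to $Q$.

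Now let $E$ meet $\bd N$. If $Q$ is a disk, we obtain two disks whose boundaries cannot both be trivial in $\bd N$. Otherwise $\bd N$ is incompressible. The resulting components are homotopic to the components of $Q$ cut along an arc, so they are incompressible and have $\chi(Q)\leq\chi\leq1$. If they were all boundary parallel, then $Q$ would be homotopic rel boundary into $\bd N$, and Lemma \ref{lem:wald} would make $Q$ boundary parallel. So one of them is bad, and it lies in $\QQ$ by maximality.
\end{proof}

In particular, if $Q\in\QQ$ meets a level in a trivial circle or arc, we may surger along an innermost disk or an outermost half-disk in that level. This gives another member of $\QQ$. It deletes components of intersection with the level and creates none.

\begin{claim}\label{cl:vertex}
If $Q\in\QQ$ is transverse to $X_t$, then $Q\cap X_t$ contains a vertex.
\end{claim}

\begin{proof}
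Suppose not. After deleting the trivial components, only peripheral circles remain. So $Q$ misses a subsurface $X'\subset X_t$ whose complement is a collar of $\bd X_t$, and after an isotopy we may assume that $X'$ contains $\delta_-$ and $\delta_+$. Then $Q$ meets $\Delta_t^-\cup\Delta_t^+$ only in circles, and we remove these by Claim \ref{cl:surgery}.

Now $Q$ misses the $2$-complex $X'\cup\Delta_t^-\cup\Delta_t^+$. Since $N$ is a regular neighborhood of this complex, $Q$ lies in a collar of $\bd N$. The collar is irreducible, so by Lemma \ref{lem:wald} the surface $Q$ bounds a ball or is boundary parallel. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:levels}
There are $t_0<\dots<t_9$ and a surface $Q\in\QQ$, transverse to each $X_{t_i}$, such that
\begin{equation}\label{eq:range}
3i+2\leq d(\delta_-,\alpha)\leq 3i+4\qquad\text{for every $i$ and every vertex }\alpha\subset Q\cap X_{t_i}.
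\end{equation}
\end{claim}

\begin{proof}
Take any $Q\in\QQ$. The disks $\Delta^-_{1/3}$ and $\Delta^+_{2/3}$ are disjoint and lie in the interior of $N$, so we may isotope $Q$ off them. Arrange also that, in $X\times[\frac13,\frac23]$, the boundary $\bd Q$ is vertical and the height is a Morse function on $Q$ with distinct critical values, all in $(\frac13,\frac23)$.

Passing a center creates or deletes a trivial circle. Passing a saddle performs a band sum, and since $Q$ is two-sided, the arcs and circles before and after it can be made disjoint in $X$. By Claim \ref{cl:vertex} we can choose a vertex of $Q\cap X_t$ for one $t$ in each interval of regular values. Consecutive choices are at distance at most $1$. The first is disjoint from $\delta_-$ and the last is disjoint from $\delta_+$, so their distance from $\delta_-$ runs from at most $1$ to at least $32$.

Let $t_i$ be the first chosen level at which this distance equals $3i+3$. Any two vertices in one level are at distance at most $1$, which gives \eqref{eq:range}.
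\end{proof}

Fix these levels and let $\XX$ be their union. Among the surfaces in $\QQ$ that are transverse to $\XX$ and satisfy \eqref{eq:range}, choose $Q$ to minimize the number of components of $Q\cap\XX$. Deleting components preserves \eqref{eq:range}, so no component is trivial in its level.

Cut $Q$ along $\XX$ into \emph{pieces}. For a piece $P$, let $a(P)$ be the number of arcs in $P\cap\XX$, and put $e(P)=2\chi(P)-a(P)$. Each arc of $Q\cap\XX$ belongs to two pieces, so
\[
\sum_P e(P)=2\chi(Q).
\]

We first show that $e(P)\leq0$ for every piece. Every piece meets $\XX$, by Claim \ref{cl:vertex}. So if $e(P)>0$, then $P$ is a disk and $P\cap\XX$ is a single arc or circle $\alpha$. If $P$ lay between two of the levels, projecting it to $X$ would show that $\alpha$ is trivial. If $P$ lay in $N_{t_0}^-$ or $N_{t_9}^+$, then Corollary \ref{cor:wave} would give $d(\alpha,\delta_-)\leq1$ or $d(\alpha,\delta_+)\leq1$, respectively. The first contradicts \eqref{eq:range}, and the second gives $d(\delta_-,\delta_+)\leq32$.

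Next, for $1\leq i\leq 9$, take a vertex $\alpha\subset Q\cap X_{t_i}$, and let $P_i$ be the piece in $X\times[t_{i-1},t_i]$ that contains it. Suppose $e(P_i)=0$. Then $P_i$ is either an annulus with $a(P_i)=0$ or a disk with $a(P_i)=2$. Since $\alpha$ is not peripheral, in both cases $P_i\cap\XX$ has exactly one other component $\beta$. Projecting $P_i$ to $X$ gives a proper homotopy from $\alpha$ to $\beta$, so they represent the same vertex. The ranges in \eqref{eq:range} are disjoint, so $\beta$ also lies in $X_{t_i}$.

Thus $P_i$ misses $X_{t_{i-1}}$, and by Lemma \ref{lem:wald} it is parallel into the union of $X_{t_i}$ and the vertical boundary. The region of parallelism meets $X_{t_i}$ in the annulus or strip between $\alpha$ and $\beta$. Push this region, with everything in it, across $X_{t_i}$. This deletes $\alpha$ and $\beta$ from $Q\cap\XX$ and creates no new components, contrary to the choice of $Q$.

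Hence $e(P_i)\leq-1$ for $1\leq i\leq9$. It follows that $2\chi(Q)\leq-9$, whereas $\chi(Q)\geq-4$. So there are no bad surfaces.
\end{proof}

Applied to disks, the theorem shows that $\bd N$ is incompressible.

\section{Theorem \ref{thm:main}}\label{sec:main}

We recall the definition of the index from \cite{Bac}.

\begin{definition}
Let $H$ be a separating surface with no torus components. The \emph{disk complex} $\DD(H)$ has a vertex for each isotopy class of compressing disks for $H$, and a simplex for each finite set of classes with pairwise disjoint representatives. The \emph{topological index} of $H$ is $0$ if $\DD(H)$ is empty. Otherwise it is the least $k$ for which $\pi_{k-1}(\DD(H))$ is non-trivial, and it is undefined if $\DD(H)$ is contractible.
\end{definition}

When both sides of $H$ are irreducible, a compressing disk is determined by its side and its boundary, and disks span a simplex exactly when their boundaries are pairwise disjoint up to isotopy. Recording only the boundary curves, as in \cite{CR}, then gives a homotopy equivalent complex.

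\MainTheorem*

\subsection{The construction}

Let $F$ be a once-holed torus. Form a genus three handlebody $V$ from $F\times[-1,1]$ by attaching a $1$-handle with one foot in $F\times\{-1\}$ and the other in $F\times\{1\}$. Identify $F$ with the non-separating surface $F\times\{0\}\subset V$. Put $S=\bd V$, and let $X$ be $S$ cut along $\bd F$. Then $X$ has genus two and two boundary circles, and the boundary $\delta_-$ of the cocore of the handle cuts it into two twice-holed tori.

By Lemma \ref{lem:far}, there is a homeomorphism $\psi$ of $S$, equal to the identity near $\bd F$, such that $\delta_+=\psi(\delta_-)$ satisfies $d(\delta_-,\delta_+)\geq33$ in $\AC(X)$. Glue a second copy $W$ of $V$ to $V$ by $\psi\colon\bd W\to\bd V$, and call the result $M^1$. The two copies of $F$ form a closed non-separating surface $G$ of genus two. Since $V$ cut along $F$ is $X\times I$ with a $2$-handle attached along $\delta_-$, and likewise for $W$ and $\delta_+$, the manifold $M^1$ cut along $G$ is the manifold $N$ of Theorem \ref{thm:block}.

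Let $M^n$ be the $n$-fold cyclic cover of $M^1$ defined by intersection number with $G$ modulo $n$. Write $S^n$, $G^n$, $V^n$ and $W^n$ for the preimages of $S$, $G$, $V$ and $W$. The surface $G^n$ cuts $M^n$ into copies $N_1,\dots,N_n$ of $N$, which we call \emph{blocks}. The block $N_j$ meets $S^n$ in a level $S_j\cong X$. It contains compressing disks $D_j^-\subset V^n$ and $D_j^+\subset W^n$, bounded by the copies of $\delta_-$ and $\delta_+$ in $S_j$.

\begin{proposition}\label{prop:heegaard}
The manifold $M^n$ is irreducible, $G^n$ is incompressible, and $S^n$ is a Heegaard surface with $\chi(S^n)=-4n$.
\end{proposition}

\begin{proof}
The first two statements hold because each block is irreducible and has incompressible boundary. Each of $V$ and $W$ contains a loop crossing $G$ once. So $V^n$ and $W^n$ are connected finite covers of handlebodies, and are therefore handlebodies. Finally, $\chi(S)=-4$.
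\end{proof}

\subsection{Bounding from above}

Here we use the retraction of Bachman and Johnson \cite{BJ}.

\begin{proposition}\label{prop:upper}
The topological index of $S^n$ is defined and is at most $n$.
\end{proposition}

\begin{proof}
Disks $D_j^\pm$ in different blocks are disjoint, while $D_j^-$ and $D_j^+$ cannot be made disjoint. So these $2n$ disks span a subcomplex $\Sigma\subset\DD(S^n)$ that is a join of $n$ two-point sets, that is, an $(n-1)$-sphere.

Give $S^n$ a hyperbolic metric in which $S^n\cap G^n$ is geodesic. Represent a vertex of $\DD(S^n)$ by a disk $D$ with geodesic boundary, and remove all circles from $D\cap G^n$. Then $D$, or an outermost subdisk of $D$, lies in some block $N_j$ and meets $S_j$ in a single non-trivial circle or arc. Choose one such $j$. By Corollary \ref{cor:wave}, some component of $\bd D\cap S_j$ is within distance $1$ of $\delta_-$ if $D\subset V^n$, and of $\delta_+$ if $D\subset W^n$. Put $r(D)=D_j^-$ in the first case and $r(D)=D_j^+$ in the second.

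Adjacent vertices of $\DD(S^n)$ have disjoint or equal geodesic boundaries. If $r$ sent them to $D_j^-$ and $D_j^+$, we would have $d(\delta_-,\delta_+)\leq3$. Therefore $r$ extends to a simplicial map $\DD(S^n)\to\Sigma$. This map is the identity on $\Sigma$, so $\pi_{n-1}(\DD(S^n))$ is non-trivial.
\end{proof}

\subsection{Bounding from below}

As in \cite{BJ} and \cite{CR}, we begin by putting the surface in good position with respect to the blocks. We need only part of Bachman's theorem.

\begin{theorem}[{Bachman \cite[Theorem 3.7]{Bac}}]\label{thm:bachman}
Let $G$ be an incompressible surface in an irreducible $3$-manifold $M$, and let $H\subset M$ be a surface of topological index $k$. Then $H$ can be isotoped so that, for an open product neighborhood $\eta(G)$, the surface $H\rmv\eta(G)$ has topological index at most $k$ in $M\rmv\eta(G)$.
\end{theorem}

In this subsection the blocks $N_j$ are the components of $M^n\rmv\eta(G^n)$. The next lemma is the main step.

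\begin{lemma}\label{lem:four}
Let $H$ be a Heegaard surface of $M^n$, transverse to the boundary of a block $N$. Put $Q=H\cap N$, and suppose that no circle of $\bd Q$ is trivial in $\bd N$.
\begin{enumerate}
\item If $\chi(Q)\geq-4$, then $Q$ is compressible in $N$.
\item If $\chi(Q)\geq-3$, then the complex $\DD(Q)$ of compressing disks in $N$ is a cone.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be the handlebodies bounded by $H$. The components of $\bd N$ are $\pi_1$-injective in $M^n$, and handlebodies have free fundamental groups. Hence:
\begin{itemize}
\item[$(*)$] Neither $U$ nor $U'$ contains a surface isotopic to a component of $\bd N$.
\end{itemize}
It follows that $U\cap N$ and $U'\cap N$ are irreducible. It also follows that $H$ meets $\bd N$, so $Q$ has no closed component. No circle of $\bd Q$ is null-homotopic, so every component of $Q$ has $\chi\leq0$.

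Consider any family of disjoint, connected, boundary parallel surfaces in $N$ with non-empty boundary. Each cuts off a product region that meets only one of the two components of $\bd N$, so any two of these regions are nested or disjoint. Removing the outermost regions leaves a copy of $N$, which we call the \emph{core}. Its interior misses the family, and its boundary is isotopic to $\bd N$.

(1) If $Q$ were incompressible, each of its components would be boundary parallel by Theorem \ref{thm:block}. The core would then lie in $U$ or in $U'$, contradicting $(*)$.

(2) By (1), $Q$ has a compressing disk $D$, say in $U$. If there is one on this side whose boundary does not separate its component of $Q$, choose $D$ to be such a disk. Put $R=Q/D$. Then $\chi(R)\geq-1$, and $R$ has no disk or sphere component.

A closed component of $R$ would therefore be a torus, and could arise only if $\bd D$ separates. It would bound a solid torus component of $U$ cut along $D$, and this solid torus would lie in $N$ by $(*)$. A meridian disk would then be a non-separating compressing disk for $Q$, contrary to the choice of $D$.

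So each component of $R$ is an annulus, a pair of pants, or a once-holed torus. Any compression of such a surface produces a disk bounded by one of its boundary circles. As these circles are not null-homotopic, $R$ is incompressible, and its components are boundary parallel by Theorem \ref{thm:block}.

The surface $R$ is the frontier in $N$ of $U\cap N$ cut along $D$. By $(*)$, the core of $R$ lies on the other side. Hence $U\cap\bd N$ is contained in the subsurface $Z\subset\bd N$ to which the outermost components of $R$ are parallel. No component of $\bd N\rmv\bd Q$ is a disk, so
\[
\chi(U\cap\bd N)\ \geq\ \chi(Z)\ \geq\ \chi(R)\ \geq\ -1 .
\]
If $Q$ also compressed into $U'$, the same argument would give $\chi(U'\cap\bd N)\geq-1$. This is impossible, because the two numbers add up to $\chi(\bd N)=-4$.

Thus every compressing disk for $Q$ lies in $U\cap N$. Since $R$ is incompressible, Lemma \ref{lem:onedisk} shows that each of them can be isotoped off $D$. So $\DD(Q)$ is a cone with apex $D$.
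\end{proof}

\begin{proposition}\label{prop:lower}
The topological index of $S^n$ is at least $n$.
\end{proposition}

\begin{proof}
Let $k$ be the index, which exists by Proposition \ref{prop:upper}. Isotope $S^n$ to a surface $H$ as in Theorem \ref{thm:bachman}, applied to $G^n$, and put $Q_j=H\cap N_j$. Disks in different blocks are disjoint, so the disk complex of $H\rmv\eta(G^n)$ is the join
\[
J=\DD(Q_1)*\dots*\DD(Q_n).
\]
By the theorem, $J$ is empty or has a non-trivial homotopy group in some degree less than $k$. In particular, no $\DD(Q_j)$ is a cone.

We remove trivial boundary circles as in \cite{BJ}. Suppose that some circle of $\bd Q_j$ is trivial in $\bd N_j$. Take an innermost one, bounding a disk $E\subset\bd N_j$. It must bound a disk component of $Q_j$. Otherwise, pushing $E$ slightly into $N_j$ would give a compressing disk that can be made disjoint from all others, and $\DD(Q_j)$ would be a cone. This disk component and $E$ bound a ball whose interior misses $H$. Push the disk across the ball into $\eta(G^n)$; this does not change $J$. After finitely many such moves, Lemma \ref{lem:four} applies to every block.

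By part (2) of the lemma, $\chi(Q_j)\leq-4$ for all $j$. On the other hand, no circle of any $\bd Q_j$ is null-homotopic in $M^n$, so no component of $H\rmv\bigcup_j Q_j$ is a disk. Therefore
\[
-4n=\chi(H)\leq\sum_{j=1}^n\chi(Q_j)\leq-4n ,
\]
and $\chi(Q_j)=-4$ for all $j$. By part (1), every $\DD(Q_j)$ is non-empty. A join of $n$ non-empty complexes is $(n-2)$-connected, so $k\geq n$.
\end{proof}

\subsection{Hyperbolicity}

Thurston's hyperbolization theorem \cite{Thu,Kap} states that a closed Haken manifold is hyperbolic if it contains no incompressible torus and is not Seifert fibered.

\begin{proposition}\label{prop:hyp}
The manifold $M^n$ is hyperbolic for every $n\geq1$.
\end{proposition}

\begin{proof}
It suffices to treat $M^1$, which is Haken by Proposition \ref{prop:heegaard}. Suppose that $T\subset M^1$ is an incompressible torus, isotoped to meet $G$ minimally. If $T$ meets $G$, then $G$ cuts it into incompressible annuli in $N$. These are boundary parallel by Theorem \ref{thm:block}, and pushing an innermost one across $G$ reduces $|T\cap G|$. So $T$ lies in $N$ and is boundary parallel there. This is impossible, since the components of $\bd N$ have genus two.

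If $M^1$ were Seifert fibered, the non-separating incompressible genus two surface $G$ would be a fiber of a fibration over the circle \cite[Theorem VI.34]{Jac}. Then $N\cong G\times I$ would contain an incompressible annulus joining its two boundary components, contrary to Theorem \ref{thm:block}.
\end{proof}

The manifold $M^1$ and the surface $S$ were chosen independently of $n$, so Propositions \ref{prop:heegaard}, \ref{prop:upper}, \ref{prop:lower} and \ref{prop:hyp} prove Theorem \ref{thm:main}.

\end{document}
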